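\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give short, self-contained proofs of the main results of Greaves, Iverson, Jasper, and Mixon on equiangular tight frames (ETFs) over finite fields.
Their theorem that a complex ETF yields ETFs of the same size over infinitely many finite fields was proved with the Tarski--Seidenberg and Frobenius density theorems.
We deduce it from the fact that a positive integer congruent to $3$ modulo $4$ has a prime factor of the same kind, and we obtain fields $\mathbb{F}_{p^2}$ with $p$ prime.
We also shorten the proofs of Gerzon's bound and of its attainment over $\mathbb{F}_{3^2}$ in each dimension $2^{2l+1}$.
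\end{abstract}

\title[Frames over finite fields: Elementary proofs]{Frames over finite fields: Elementary proofs in unitary geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Why should equiangular lines in complex space have counterparts over finite fields?
Equiangularity is a system of polynomial equations, so one expects to reduce a solution modulo a prime.
There are two obstacles: the coordinates may be transcendental, and the reduction must respect complex conjugation.
In this paper we show that both can be overcome by following a single sign change of a real polynomial.

Equiangular tight frames (ETFs) in finite unitary geometries were introduced by Greaves, Iverson, Jasper, and Mixon~\cite{GIJM}.
One of their motivations was Zauner's conjecture~\cite{Z99}, which asserts that Gerzon's bound~\cite{LS73} of $d^2$ equiangular lines in $\mathbb{C}^d$ is always attained.
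(A solution has recently been announced; see~\cite[\S7.2]{FI26}.
We make no use of it.)
They extended Gerzon's bound to arbitrary fields, and they proved two existence theorems: every complex ETF produces ETFs of the same size over infinitely many finite fields, and Gerzon's bound is attained over $\mathbb{F}_{3^2}$ in infinitely many dimensions.
We reprove these three results without using any lemma from~\cite{GIJM}.

The greatest simplification occurs in the passage from complex ETFs to finite fields (Theorem~\ref{thm: C to F}).
The proof in~\cite{GIJM}, which is the only one we know, first makes the entries algebraic by iterating the Tarski--Seidenberg theorem.
It then passes to the ring of integers of a Galois number field, where the Frobenius density theorem supplies prime ideals that are stable under conjugation.
We instead reduce the real and imaginary parts modulo a prime $p\equiv3\pmod 4$, so that conjugation is respected automatically.
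To find such primes, we encode the frame as a simple real root of one polynomial.
That polynomial changes sign, and Euclid's argument finishes the proof.
The deepest fact we use is the primitive element theorem.

The ingredients have precedents.
Vu, Wood, and Wood~\cite{VWW11} use a transcendence basis and a primitive element, followed by the Nullstellensatz and Frobenius density, to map finitely generated subrings of $\mathbb{C}$ to $\mathbb{F}_p$; their theorem does not address conjugation.
Specializing parameters while keeping a sign change is familiar from the Artin--Lang theory of real fields~\cite{L84}.
Our Euclid-style lemma is a case of a theorem of Bauer~\cite{B06,N51,P17}, and we include its proof.

For the construction over $\mathbb{F}_{3^2}$ (Theorem~\ref{thm: Zauner}), the shortest earlier proof we know is that of Iverson and Mixon~\cite{IM25}.
Following Jedwab and Wiebe~\cite{JW15}, they replace the Heisenberg group with a Hadamard matrix.
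They then treat inner products in four cases and compute the frame operator entry by entry in two more.
We keep their vectors, their expansion of the inner product, and their spanning argument.
The gain here is more modest: sorting by a sign leaves two cases, and a block factorization gives tightness in one line.
For Gerzon's bound (Theorem~\ref{thm: Gerzon}) we use the classical outer products, but we work modulo the identity operator.
This gives the bound and tightness at once, with no distinction between isotropic and nonisotropic vectors.

Section~\ref{sec: prelim} fixes notation.
Section~\ref{sec: equiangular} treats Gerzon's bound, Section~\ref{sec: Gabor} treats its attainment, and Section~\ref{sec: C to F} treats the reduction of complex ETFs.
These three sections may be read independently.

\section{Preliminaries}
\label{sec: prelim}

Let $\mathbb{F}$ be a field with an automorphism $t\mapsto\overline{t}$ of order $k\in\{1,2\}$ and fixed field $\mathbb{F}_0$.
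Let $V$ be an $\mathbb{F}$-space of dimension $d\geq1$ with a nondegenerate form $\langle\cdot,\cdot\rangle$ that is linear in the second variable and satisfies $\langle u,v\rangle=\overline{\langle v,u\rangle}$.
For $u\in V$, the operator $uu^\dagger\colon v\mapsto\langle u,v\rangle u$ is self-adjoint with trace $\langle u,u\rangle$.
We write $[n]=\{1,\dotsc,n\}$.

\begin{definition}[\cite{GIJM}]
Let $a,b,c\in\mathbb{F}_0$.
A sequence $\Phi=\{\varphi_j\}_{j\in[n]}$ in $V$ is an \textbf{$(a,b)$-equiangular system} if
\[
\langle\varphi_j,\varphi_j\rangle=a
\quad\text{and}\quad
\langle\varphi_j,\varphi_l\rangle\langle\varphi_l,\varphi_j\rangle=b
\qquad\text{for all }j,l\in[n]\text{ with }l\neq j,
\]
where the first condition is imposed even if $n=1$.
It is an \textbf{$(a,b,c)$-ETF} of size $d\times n$ if it also spans $V$ and $\Phi\Phi^\dagger:=\sum_j\varphi_j\varphi_j^\dagger=cI$.
\end{definition}

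On $\mathbb{F}^d$ we use the form $\langle u,v\rangle=u^*v$, where $*$ is the conjugate transpose.
We then view $\Phi$ as a $d\times n$ matrix, so that $\Phi\Phi^\dagger=\Phi\Phi^*$.
Taking $\mathbb{F}=\mathbb{F}_{q^2}$ and $\overline{t}=t^q$ gives the \textbf{unitary geometry} on $\mathbb{F}_{q^2}^d$.
A \textbf{complex ETF} is an ETF in $\mathbb{C}^d$ with $a^2\neq b$; its constant $c$ is necessarily positive.

\section{Equiangular lines}
\label{sec: equiangular}

We begin with~\cite[Theorem~4.2]{GIJM}.

\begin{theorem}[Gerzon's bound]
\label{thm: Gerzon}
Let $\Phi$ be an $(a,b)$-equiangular system of $n$ vectors in $V$, where $a^2\neq b$.
Then $n\leq d+\frac{k}{2}(d^2-d)$.
In the case of equality:
\begin{itemize}
\item[(a)] $\Phi\Phi^\dagger=cI$ for some $c\in\mathbb{F}_0$,
\item[(b)] $\Phi$ spans $V$, unless $d=1$ and $\varphi_1=0$,
\item[(c)] $a=0$ implies $c=0$, unless $\langle u,u\rangle=0$ for every $u\in V$.
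\end{itemize}
\end{theorem}

\begin{proof}
Let $\mathscr{S}$ be the $\mathbb{F}_0$-space of self-adjoint operators on $V$.
Given a basis $\{e_j\}$, the map $A\mapsto[\langle e_j,Ae_l\rangle]$ identifies $\mathscr{S}$ with the self-adjoint matrices, so its dimension is $d+\frac{k}{2}(d^2-d)$.
Put $A_j=\varphi_j\varphi_j^\dagger$, and define
\[
L\colon\mathbb{F}_0^n\to\mathscr{S}/\mathbb{F}_0I,
\qquad
Lx=\sum_jx_jA_j+\mathbb{F}_0I.
\]
If $\sum_jx_jA_j=\lambda I$, then applying $A\mapsto\langle\varphi_l,A\varphi_l\rangle$ gives $(a^2-b)x_l+b\sum_jx_j=\lambda a$ for every $l$.
Hence $\operatorname{Ker}L$ contains only constant vectors, and $n-1\leq\dim\mathscr{S}-1$.

Suppose equality holds.
Then $\operatorname{Ker}L$ contains the all-ones vector, which is~(a).
Also $L$ is onto, so $I$ and the $A_j$ span $\mathscr{S}$.
If $v\neq0$ is orthogonal to $\Phi$, it is therefore an eigenvector of every $uu^\dagger$.
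For $d\geq2$ this fails when $u$ lies outside the two proper subspaces $v^\perp$ and $\mathbb{F}v$, which proves~(b).
Finally, if $c\neq0$ then the $A_j$ alone span $\mathscr{S}$.
Each has trace $a$, so $a=0$ forces $\langle u,u\rangle=\operatorname{tr}(uu^\dagger)=0$ for every $u$.
\end{proof}

\begin{example}
The exceptions in (b) and (c) are not listed in~\cite{GIJM}, but both occur.
A single zero vector in dimension $1$ is a $(0,1)$-equiangular system that attains the bound.
So are the three nonzero vectors of $\mathbb{F}_2^2$ under the form $u_1v_2+u_2v_1$, and these have $c=1$.
The exception in (c) requires $k=1$ and characteristic $2$, since polarizing $\langle u,u\rangle=0$ gives $t+\overline{t}=0$ for all $t\in\mathbb{F}$.
\end{example}

\section{ETFs from translation and modulation}
\label{sec: Gabor}

Let $G=(\mathbb{Z}/2\mathbb{Z})^m$ and $d=2^m$.
For $x,y\in G$, translation and modulation act on the unitary space $\mathbb{F}_{3^2}^G$ by
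\[
(T_x\varphi)(t)=\varphi(t-x),
\qquad
(M_y\varphi)(t)=(-1)^{t\cdot y}\varphi(t).
\]
Fix a primitive element $\zeta\in\mathbb{F}_{3^2}$ and put $\mathrm{i}=\zeta^2$, so that $\mathrm{i}^2=-1$ and $\overline{\mathrm{i}}=-\mathrm{i}$.
The following is~\cite[Theorem~6.5]{GIJM}.

\begin{theorem}
\label{thm: Zauner}
Let $m$ be odd, and define $\varphi(0)=-1-\mathrm{i}$ and $\varphi(t)=1$ for $t\neq0$.
Then $\{T_xM_y\varphi\}_{x,y\in G}$ is a $(0,1,0)$-ETF of size $d\times d^2$, and so it attains Gerzon's bound.
\end{theorem}

\begin{proof}
Put $z=\varphi(0)-1=1-\mathrm{i}$.
In characteristic $3$ we have
\begin{equation}
\label{eq: three}
d=z+\overline{z}=z\overline{z}=-1
\qquad\text{and}\qquad
z-\overline{z}=\mathrm{i}.
\end{equation}
The symmetric matrix $H=[(-1)^{x\cdot y}]_{x,y\in G}$ satisfies $HH^\top=dI$.
With $\{e_x\}$ the standard basis and $D_x=I+ze_xe_x^\top$, the vector $T_xM_y\varphi$ equals
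\[
\psi_{xy}:=D_xHe_y=He_y+zH_{xy}e_x
\]
up to a sign, which we may ignore.
Each block $D_xH$ is invertible, so these vectors span.
Their frame operator is
\[
\sum_xD_xHH^\top D_x^*=d\sum_xD_xD_x^*=d(d+z+\overline{z}+z\overline{z})I=0.
\]

Next put $\alpha=H_{xy}H_{xy'}$ and $\beta=H_{x'y}H_{x'y'}$.
Then $\alpha=\beta$ if $x=x'$, and $\alpha=\beta=1$ if $y=y'$, so expanding gives
\[
\langle\psi_{xy},\psi_{x'y'}\rangle
=\overline{z}\alpha+z\beta+\alpha(z\overline{z}\,\delta_{xx'}+d\,\delta_{yy'}).
\]
If $\alpha=-\beta$, both Kronecker deltas vanish, and by~\eqref{eq: three} this is $\pm\mathrm{i}$.
If $\alpha=\beta$, it is $-\alpha(1+\delta_{xx'}+\delta_{yy'})$, which is $0$ when $(x,y)=(x',y')$ and $\pm1$ otherwise.
\end{proof}

\begin{remark}
The same proof gives all of~\cite[Theorem~2]{IM25}.
There $H$ is any $\pm1$ matrix with $H^\top H=dI$ over a field in which $d=8$ and $-1$ is not a square, and $z=-2(1+\mathrm{i})$.
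The frame operator becomes $96I$, and the two cases become $\pm4\mathrm{i}$ and $\alpha(8\delta_{xx'}+8\delta_{yy'}-4)$.
\end{remark}

\section{Finite field ETFs from complex ETFs}
\label{sec: C to F}

We now prove~\cite[Theorem~7.1]{GIJM}.
That result provides ETFs over $\mathbb{F}_{q^2}$ for infinitely many pairwise coprime prime powers $q$, so the statement below is slightly stronger.

\begin{theorem}
\label{thm: C to F}
If a complex ETF of size $d\times n$ exists, then for infinitely many primes $p\equiv3\pmod4$, the unitary geometry on $\mathbb{F}_{p^2}^d$ contains an $(a,b,1)$-ETF of $n$ vectors with $a^2\neq b$.
\end{theorem}

The plan is to carry real solutions of equations to $\mathbb{F}_p$, first for one polynomial and then for a system.
Whenever we reduce finitely many rational numbers modulo $p$, we discard the finitely many primes that divide their denominators.

\subsection{Preliminaries}

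The following is the case of Bauer's theorem that we need; see~\cite[\S49]{N51} for the general statement.

\begin{lemma}
\label{lem: Euclid}
If $f\in\mathbb{Q}[x]$ takes both positive and negative values on $\mathbb{R}$, then $f$ has a root in $\mathbb{F}_p$ for infinitely many primes $p\equiv3\pmod4$.
\end{lemma}

\begin{proof}
Replacing $f$ by $f(x+u)/f(u)$ for a rational $u$ with $f(u)>0$, we may assume $f(x)=1+\sum_{l=1}^ec_lx^l$.
Let $N$ be any positive multiple of $4$ for which every $Nc_l$ is an integer.
The numbers $s=N^2j/5^m$ with $j\in\mathbb{Z}$ and $m\geq0$ are dense in $\mathbb{R}$, so one of them satisfies $f(s)<0$.
Then
\[
M:=-5^{me}f(s)=-5^{me}-\sum_{l=1}^ec_l(N^2j)^l5^{m(e-l)}
\]
is a positive integer with $M\equiv-5^{me}\pmod N$.
In particular $M\equiv3\pmod4$, so $M$ has a prime factor $p\equiv3\pmod4$.
Since $p\neq5$, the congruence shows that $p\nmid N$, and $s$ reduces to a root of $f$ in $\mathbb{F}_p$.
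As $N$ may be chosen divisible by any finite list of primes, infinitely many $p$ occur.
\end{proof}

\subsection{Projecting real solutions}

A system of equations reduces to the case of a single polynomial.

\begin{lemma}
\label{lem: project}
If finitely many polynomials $P_l\in\mathbb{Z}[y_1,\dotsc,y_m]$ have a common zero $\eta\in\mathbb{R}^m$, then they have a common zero in $\mathbb{F}_p^m$ for infinitely many primes $p\equiv3\pmod4$.
\end{lemma}

\begin{proof}
Let $\tau=(\tau_1,\dotsc,\tau_r)$ be a transcendence basis for $\mathbb{Q}(\eta)\leq\mathbb{R}$ over $\mathbb{Q}$, possibly empty, and put $K=\mathbb{Q}(\tau)$.
By the primitive element theorem, $\mathbb{Q}(\eta)=K[\theta]$ for some $\theta\in\mathbb{R}$.
Let $f\in K[x]$ be the minimal polynomial of $\theta$, and write $\eta_j=h_j(\theta)$ with $h_j\in K[x]$.
Each $P_l(h_1,\dotsc,h_m)$ vanishes at $\theta$, so there are $g_l\in K[x]$ with
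\begin{equation}
\label{eq: divide}
P_l(h_1,\dotsc,h_m)=fg_l.
\end{equation}
Since $K$ has characteristic zero, $\theta$ is a simple root of $f$.
Hence there are $u,v\in\mathbb{Q}$ with
\begin{equation}
\label{eq: sign}
f(u)>0>f(v).
\end{equation}

The coefficients of $f$, the $g_l$, and the $h_j$ are finitely many rational functions of $\tau$, all defined and continuous near $\tau\in\mathbb{R}^r$.
Replace $\tau$ by a sufficiently close point of $\mathbb{Q}^r$.
This preserves~\eqref{eq: sign} by continuity.
It also preserves~\eqref{eq: divide}, which is an identity of rational functions because $\tau$ is algebraically independent.
Thus we may assume that all of these polynomials lie in $\mathbb{Q}[x]$.
By Lemma~\ref{lem: Euclid}, $f$ has a root $s\in\mathbb{F}_p$ for infinitely many $p\equiv3\pmod4$.
Reducing~\eqref{eq: divide} modulo $p$ shows that $(h_1(s),\dotsc,h_m(s))$ is a common zero of the $P_l$.
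\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: C to F}]
Rescale the complex ETF so that $c=1$, and write it as $X+\mathrm{i}Y$, where $X$ and $Y$ are real with columns $x_j$ and $y_j$.
Together with $a$, $b$, and $w=(a^2-b)^{-1}$, their entries form a real solution of the system
\begin{gather*}
XX^\top+YY^\top=I,\qquad YX^\top=XY^\top,\qquad w(a^2-b)=1,\\
x_j^\top x_j+y_j^\top y_j=a\qquad(j\in[n]),\\
(x_j^\top x_l+y_j^\top y_l)^2+(x_j^\top y_l-y_j^\top x_l)^2=b\qquad(j\neq l).
\end{gather*}
By Lemma~\ref{lem: project}, this system has a solution over $\mathbb{F}_p$ for infinitely many primes $p\equiv3\pmod4$.
For such $p$, a square root $\mathrm{i}$ of $-1$ in $\mathbb{F}_{p^2}$ satisfies $\mathrm{i}^p=-\mathrm{i}$.
Hence $\Phi=X+\mathrm{i}Y\in\mathbb{F}_{p^2}^{d\times n}$ has $\Phi^*=X^\top-\mathrm{i}Y^\top$, just as over $\mathbb{C}$.
The equations therefore say that $\Phi$ is an $(a,b)$-equiangular system with $a^2\neq b$ and $\Phi\Phi^*=I$.
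The last identity implies that $\Phi$ spans $\mathbb{F}_{p^2}^d$.
\end{proof}

\begin{remark}
We did not need a complex ETF with algebraic entries, but the argument provides one.
After $\tau$ is replaced by a rational point, \eqref{eq: sign} gives a real root $\theta'$ of $f\in\mathbb{Q}[x]$.
Then $(h_1(\theta'),\dotsc,h_m(\theta'))$ is a real algebraic solution.
This recovers~\cite[Theorem~7.3]{GIJM}.
\end{remark}

\subsection{Open problems}

Our proof does not say how soon the first suitable prime appears.
A similar question is raised in~\cite{VWW11}.

\begin{problem}
Does the conclusion of Theorem~\ref{thm: C to F} always hold for some prime $p$ that is bounded by a fixed polynomial in $n$?
\end{problem}

\end{document}
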